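\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\aq}{/\!\!/}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\ZZ}{\mathcal{Z}^1}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\PU}{\mathsf{PU}}
\newcommand{\su}{\mathfrak{su}}
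\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\zz}{\mathfrak{z}}

\begin{document}

\title[Singularities of Character Varieties]{Singularities of free group character varieties for all reductive and compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X_r(G)$ be the moduli space of representations of a free group of rank $r\geq 2$ in a reductive group $G$, not necessarily connected, over an algebraically closed field of any characteristic. We determine the singular locus of $\X_r(G)$. Over $\C$ we show that every algebraic singularity is a topological one. For every compact Lie group $K$ we determine the points at which $\X_r(K)$ is a topological manifold with boundary, and we list the connected $K$ for which this holds at all points.
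\end{abstract}

\maketitle

\section{Introduction}

Every character variety of a finitely generated group embeds in a character variety of a free group. The latter is a quotient of a smooth variety, so its singularities come only from the conjugation action.

In this article we first classify these singularities for all reductive groups in all characteristics. We then classify the topological singularities for all complex reductive groups and all compact Lie groups.

Let $k$ be an algebraically closed field. Let $G$ be a reductive group over $k$, that is, a smooth affine group whose identity component $G^\circ$ is reductive. Let $\F_r$ be free on $x_1,\dots,x_r$, where $r\geq2$ throughout. The points of $\X_r(G)=\mathrm{Hom}(\F_r,G)\aq G$ are the classes $[\rho]$ of \emph{polystable} representations, those with closed orbit. Stabilizers, centralizers, centers and kernels are scheme-theoretic unless we say otherwise.

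Put $M_\rho=G^\circ\rho(\F_r)$. We call $\rho$ \emph{good} if it is polystable and $\Stab_\rho=C_G(M_\rho)$. For connected $G$ the last condition reads $\Stab_\rho=Z(G)$.

Florentino and Lawton \cite{FL12} proved that for $\SL_n(\C)$ and $\GL_n(\C)$ the singular locus is the reducible locus, unless $(r,n)=(2,2)$. For connected $G$ over $\C$, the smooth points are known to be the good ones if $G$ has no simple factor of rank one (Richardson \cite[Theorem 8.9]{Ri} and \cite[Theorem 7.4]{FLR}), or if $r\geq3$ (Gu\'erin, Lawton and Ramras \cite{GLR}). The group $\PGL_2(\C)$ is treated in \cite{HP}. For the analogous problem on tuples of matrices see \cite{LBP} and, in positive characteristic, \cite{DZ}. Our first main theorem has no hypothesis on the characteristic or on the connectedness of $G$.

\begin{thm}\label{main}
Let $\rho:\F_r\to G$ be polystable, and assume
\begin{itemize}
\item[$(*)$] $r\geq3$, or $M_\rho$ has no non-central smooth connected normal subgroup of rank one.
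\end{itemize}
Then $[\rho]$ is a smooth point of $\X_r(G)$ if and only if $\rho$ is good.
\end{thm}

The remaining case $r=2$ is settled for every reductive group in Theorem \ref{ranktwo}. Here is the statement for connected $G$. Write $G=\widetilde G/F$, where $\widetilde G=Z\times G_1\times\dots\times G_m$, the group $Z$ is the maximal central torus, the $G_i$ are simple and simply connected, and $F$ is finite and central. Then $F^2$ acts on $\X_2(\widetilde G)$ by multiplication.

\begin{thm}\label{connected}
Let $G$ be connected, let $\rho:\F_2\to G$ be polystable, and let $\tilde\rho=(\rho_0,\rho_1,\dots,\rho_m)$ be a lift to $\widetilde G$. Then $[\rho]$ is smooth if and only if $\rho_i$ is good for every $G_i\not\cong\SL_2$, and the stabilizer of $[\tilde\rho]$ in $F^2$ is trivial.
\end{thm}

For connected $G$, a representation is \emph{reducible} if its image lies in a proper parabolic subgroup. We write $DG$ for the derived group.

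\begin{cor}\label{global}
Let $G$ be connected, in any characteristic.
\begin{enumerate}
\item $\X_r(G)$ is smooth if and only if $G$ is a torus, or $r=2$ and $DG\cong\SL_2^m$.
\item $\X_r(G)^{sing}=\X_r(G)^{red}$ if and only if $DG\cong\prod_i\SL_{n_i}$ with $(r,n_i)\neq(2,2)$ for all $i$.
\end{enumerate}
\end{cor}

Part (2) extends to all characteristics a conjecture of \cite{FL12} that was settled over $\C$ in \cite{GLR}. The proofs over $\C$ rest on Luna's slice theorem, which is not available in general in characteristic $p$. In Section \ref{sing} we replace it by a purity theorem for reductive quotients. The hypotheses of that theorem are modelled on Schwarz's notion of a $2$-large action, for which the conclusion in characteristic zero follows from \cite{Sch95,Sch13}.

We turn to topology. By a \emph{manifold} we mean a topological manifold with possibly empty boundary. Extending \cite{BC}, it is shown in \cite{FL12} that $\X_r(\SU_n)$ and $\X_r(\mathsf U_n)$, $n\geq2$, are manifolds exactly for $(r,n)=(2,2),(2,3),(3,2)$. We know of no earlier classification for general compact groups.

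Let $\rho$ be a polystable representation in a complex reductive group, or any representation in a compact Lie group. Let $\g$ be the Lie algebra of the group, and put
$$A=\mathrm{Ad}(\Stab_\rho)\subset\GL(\g),\qquad V=H^1(\F_r;\g)\cong\g^{r-1}\oplus\g^\rho .$$
A \emph{block} is a minimal non-zero $\rho$-invariant ideal of $[\g,\g]$. It is \emph{exceptional} if it has dimension $3$ and $r=2$. In the compact case a block $\bb$ is \emph{small} if $(r,\bb)$ is $(2,\su_2)$, $(3,\su_2)$ or $(2,\su_2\oplus\su_2)$, or if it is $(2,\su_3)$ and $\rho$ acts on $\bb$ by inner automorphisms. An element of $A$ that is trivial on $[\g,\g]$ is a \emph{central reflection}, respectively a \emph{central rotation}, if its fixed space in $V$ has codimension $1$, respectively $2$. Such elements occur only for disconnected groups.

\begin{thm}\label{compact}
Let $K$ be any compact Lie group. Then $\X_r(K)=\mathrm{Hom}(\F_r,K)/K$ is a manifold near $[\rho]$ if and only if
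\begin{enumerate}
\item every block $\bb$ with $\bb^\rho\neq0$ is small, and
\item $A$ is generated by $A^\circ$, by central reflections and rotations, and by elements that act trivially outside one exceptional block.
\end{enumerate}
In that case $[\rho]$ is a boundary point if and only if $A$ contains a central reflection or some exceptional block has $\bb^\rho\neq0$.
\end{thm}

\begin{thm}\label{complex}
Let $G$ be any complex reductive group and let $\rho$ be polystable. The following are equivalent:
\begin{enumerate}
\item $\X_r(G)$ is smooth at $[\rho]$;
\item $\X_r(G)$ is a manifold near $[\rho]$;
\item $A$ is generated by central reflections and by the groups $\exp(\mathrm{ad}\,\bb^\rho)$ with $\bb$ exceptional.
\end{enumerate}
\end{thm}

For connected $G$ satisfying $(*)$, Theorem \ref{complex} is due to \cite{GLR}.

\begin{cor}\label{list}
Let $K$ be compact, connected and non-Abelian. Then $\X_r(K)$ is a manifold if and only if either $r=2$ and $DK$ is a direct product of copies of $\SU_2$, $\SO_3$ and $\SU_3$, or $r=3$ and $DK$ is a direct product of copies of $\SU_2$.
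\end{cor}

The last three results are proved in Section \ref{top}.

\section{Character Varieties}

\subsection{Stable points}
Let a reductive group $P$ act on an irreducible affine variety $R$, with quotient $\pi:R\to R\aq P$. A point is \emph{stable} if its orbit is closed and its stabilizer is finite. It is \emph{free} if moreover its stabilizer is trivial. Denote these loci by $R^s\supset R^{fr}$. Let $R^{inf}$ be the closed set of points whose stabilizer has non-zero Lie algebra.

The following facts hold in every characteristic; see \cite[Proposition 0.9, Theorem 2.1, Corollary 2.5, Appendix 1C]{MFK}.
\begin{itemize}
\item[(G1)] A point $x$ is stable if and only if $\lim_{t\to0}\lambda(t)x$ exists for no non-trivial cocharacter $\lambda$ of $P$.
\item[(G2)] $R^s$ and $R^{fr}$ are open and are unions of fibers of $\pi$. The action on $R^s$ is proper, and $R^{fr}\to\pi(R^{fr})$ is a principal $P$-bundle.
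\end{itemize}
Likewise, an affine variety with a free action of a finite group scheme is a torsor over its quotient. In both situations smoothness passes to the quotient, by faithful flatness.

\subsection{Components}\label{components}
Let $R$ be the connected component of $\mathrm{Hom}(\F_r,G)=G^r$ containing $\rho$. The group $M=M_\rho$ is generated by the entries of the points of $R$, so it depends only on $R$. The stabilizer $G_R$ of $R$ in $G$ therefore normalizes $N=C_G(M)$, and $N$ acts trivially on $R$. Put
$$P=G_R/N .$$
This is a reductive group. The component of $\X_r(G)$ through $[\rho]$ is the normal variety $R\aq P$, and $R^{fr}$ is the set of good representations in $R$. If $G$ is connected, then $P$ is the adjoint group, and by (G1) the stable points are the irreducible representations.

\subsection{Examples}

\begin{ex}\label{fricke}
The traces of $x_1,x_2,x_1x_2$ give the classical isomorphism $\X_2(\SL_2)\cong\Af^3$ in every characteristic. Indeed, they determine all traces, and hence determine a semisimple representation, so the map is injective. The matrices $\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&u\\-1/u&y\end{smallmatrix}\right)$ give the point $(x,y,u+1/u)$, so the map is surjective and separable. Zariski's Main Theorem now applies.

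The group $\mu_2^2$ multiplies the three coordinates by $\epsilon_1,\epsilon_2,\epsilon_1\epsilon_2$. It acts freely exactly off the coordinate axes. Thus Theorem \ref{connected} says that the trivial representation is singular in $\X_2(\PGL_2)$ if and only if the characteristic is $2$.
\end{ex}

\begin{ex}\label{cyclic}
Let $\sigma:\F_r\to\SL_n$ send $x_1$ to a multiple of the cyclic permutation $e_i\mapsto e_{i+1}$, and the other generators to diagonal matrices with distinct eigenvalues. Then $\sigma$ is irreducible. For any point $\zeta$ of the scheme $\mu_n$, conjugation by $\mathrm{diag}(1,\zeta,\dots,\zeta^{n-1})$ multiplies $\sigma(x_1)$ by $\zeta$ and fixes the other $\sigma(x_j)$. The same construction works in $\SU_n$.

If $n$ is the characteristic, the stabilizer of the image of $\sigma$ in $\PGL_n$ contains $\mu_n$, but has no non-trivial $k$-point. So Theorem \ref{main} needs scheme-theoretic stabilizers.
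\end{ex}

\section{Singularities}\label{sing}

\subsection{Purity for reductive quotients}

\begin{thm}\label{purity}
Let a reductive group $P$ act on a smooth irreducible affine variety $R$. Suppose that $\codim(R-R^{fr})\geq2$ and $\codim R^{inf}\geq3$. Then the smooth locus of $Y=R\aq P$ is $\pi(R^{fr})$.
\end{thm}

\begin{proof}
The set $\pi(R^{fr})$ is smooth by (G2). For the converse, replace $Y$ by a smooth affine open subset and $R$ by its preimage. We must show $R=R^{fr}$. The complex of vector bundles
$$0\longrightarrow\Lie(P)\otimes\mathcal O_R\stackrel{a}{\longrightarrow}T_R\stackrel{d\pi}{\longrightarrow}\pi^*T_Y\longrightarrow0$$
is exact on $R^{fr}$. The map $a$ is injective on the fiber at $x$ exactly when $x\notin R^{inf}$. So on $R-R^{inf}$ we obtain a map $\mathrm{coker}(a)\to\pi^*T_Y$ of vector bundles of equal rank. Its determinant has no zeros outside a set of codimension $2$, hence has none. The complex is therefore exact on $R-R^{inf}$.

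Suppose $R^{inf}\neq\emptyset$. Let $\mathcal O$ be the local ring of $R$ at the generic point of a component of $R^{inf}$, and let $U$ be its punctured spectrum. Since $\mathcal O$ is regular of dimension at least $3$, we have $H^0(U,\mathcal O_U)=\mathcal O$ and $H^1(U,\mathcal O_U)=0$. The dual complex is an exact sequence of free sheaves on $U$, so it stays exact after taking sections. Thus the dual of $a$ is surjective over $\mathcal O$, which is a contradiction.

Hence $R^{inf}=\emptyset$ and $\pi$ is smooth. All stabilizers are finite, so all orbits are closed and $R=R^s$. By (G2) the map
$$P\times R\to R\times_YR,\qquad(g,x)\mapsto(gx,x),$$
is finite, and it is an isomorphism over $R^{fr}$. Its source and target are smooth over $R$, so the parts over $R^{fr}$ are dense and the target is normal. The map is therefore an isomorphism, and all stabilizers are trivial.
\end{proof}

\begin{rem}
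Neither bound can be lowered. For $\SL_2$ acting on three copies of $k^2$, both codimensions are $2$ and the quotient is $\Af^3$. For $\Gm$ acting with weights $(1,-1,-1)$, they are $1$ and $3$ and the quotient is $\Af^2$.
\end{rem}

We also need a standard form of purity for finite diagonalizable groups.

\begin{lem}\label{diag}
Let a finite diagonalizable group scheme $D$ act on a normal irreducible affine variety $X$, freely outside codimension $2$. Then $D$ acts freely over the smooth locus of $X/D$.
\end{lem}

\begin{proof}
We may assume $X/D$ smooth. The weight spaces $k[X]_\chi$ are reflexive of rank one over $k[X]^D$, hence invertible. The multiplication maps $k[X]_\chi\otimes k[X]_\psi\to k[X]_{\chi+\psi}$ are isomorphisms outside codimension $2$, hence everywhere. This says that $X$ is a $D$-torsor.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{purity} it suffices to prove the next proposition. For connected complex groups, dimension counts of this kind appear in \cite{Ri,FLR,GLR}.

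\begin{prop}\label{codim}
Let $R$ and $P$ be as in Section \ref{components}, and assume $(*)$. Then $\codim(R-R^{fr})\geq2$ and $\codim R^{inf}\geq3$.
\end{prop}

This follows from the three lemmas below. We write points of $R$ as $y=(y_1,\dots,y_r)$. If a closed subgroup $C\subset G$ of codimension $c$ is normalized by a subgroup of $G^\circ$ of codimension $c'$, then
\begin{equation}\label{count}
\codim_R\,G^\circ\cdot(C^r\cap R)\geq rc-c' .
\end{equation}
One can always take $c'=c$.

We use two finiteness theorems, valid in all characteristics. The Lie algebra of a connected reductive group has finitely many nilpotent orbits \cite[\S2.8]{Ja}. A reductive group, connected or not, has finitely many conjugacy classes of elements of a given finite order \cite{Gu}.

\begin{lem}\label{unstable}
$\codim(R-R^s)\geq2$.
\end{lem}

\begin{proof}
Let $y\notin R^s$. A multiple of the cocharacter given by (G1) lifts to a cocharacter $\lambda$ of $G^\circ$. Its image is not in $N$, and each $\lambda(t)y_j\lambda(t)^{-1}$ has a limit as $t\to0$.

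If $\lambda$ were central in $G^\circ$, then $t\mapsto\lambda(t)y_j\lambda(t)^{-1}y_j^{-1}$ would be a cocharacter of a torus having a limit. It would be trivial, and $\lambda$ would lie in $N$. So $\lambda$ defines a proper parabolic subgroup $Q\subset G^\circ$, and the $y_j$ normalize $Q$.

There are finitely many classes of such $Q$, and $\dim N_G(Q)=\dim Q$. By \eqref{count}, each contributes a set of codimension at least $(r-1)\dim G^\circ/Q$. If this number is $1$, then $r=2$ and $Q$ contains all simple factors of $G^\circ$ except one, which has rank one. That factor is normalized by the $y_j$, contrary to $(*)$.
\end{proof}

\begin{lem}
$\codim R^{inf}\geq3$.
\end{lem}

\begin{proof}
Let $G_{ad}=G^\circ/Z(G^\circ)$. Since $\Stab_y\cap Z(G^\circ)=N\cap G^\circ$, the stabilizer of $y$ in $P^\circ$ embeds in $G_{ad}$. So if $y\in R^{inf}$, the $y_j$ fix a non-zero $v\in\Lie(G_{ad})$. They fix its Jordan components, and we may assume that $v$ is nilpotent or semisimple. Let $C_v$ be the reduced stabilizer of $v$ in $G$.

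There are finitely many nilpotent orbits. The divisible group $k^*$ permutes them, hence preserves each. So for nilpotent $v$, if the stabilizer in $G^\circ$ of the line $kv$ has codimension $c'$, then $C_v$ has codimension $c'+1$. Also $c'\geq1$, because $G_{ad}$ has no non-trivial character. Now \eqref{count} gives codimension at least $r(c'+1)-c'\geq3$.

If $v$ is semisimple, we may conjugate it into $\Lie(T)$, where $T$ is a fixed maximal torus of $G_{ad}$. Then $C_v$ contains the corresponding maximal torus $T'$ of $G^\circ$. Only finitely many reduced closed subgroups of $G$ do so. Indeed, each is generated by $T'$, some root subgroups \cite[13.20]{Bo}, and some of the finitely many components of $N_G(T')$.

The codimension $c$ of $C_v$ is at least the number of roots $\alpha$ with $d\alpha(v)\neq0$. The simple roots are a basis of the characters of $T$, so some simple root $\alpha$ has this property, and $c\geq2$. If $\beta$ is an adjacent simple root, then $\beta$ or $\alpha+\beta$ also has the property, and $c\geq4$. Hence $(r-1)c\geq4$, unless $r=2$ and $v$ lies in the Lie algebra of a single factor $\PGL_2$ of $G_{ad}$. In that case the $y_j$ normalize this factor, contrary to $(*)$.
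\end{proof}

\begin{lem}
The points of $R^s$ fixed by a non-trivial element of $P(k)$ form a set of codimension at least $2$.
\end{lem}

\begin{proof}
By (G2) the stabilizers on $R^s$ have bounded order, so their elements lie in finitely many $P^\circ$-classes. It is thus enough to bound $G^\circ\cdot R^h$ for a single $h\in G_R(k)-N(k)$ that fixes some $y\in R$.

The element $h$ does not centralize $G^\circ$, since otherwise it would centralize $M$. So its $G^\circ$-class has dimension $c\geq1$, and \eqref{count} gives codimension at least $(r-1)c$. Only the case $r=2$, $c=1$ remains.

In that case the $DG^\circ$-class of $h$ is a point or a smooth affine curve. A smooth affine curve with infinitely many automorphisms is $\Af^1$ or $\Gm$, and its automorphism group is solvable. The perfect group $DG^\circ(k)$ cannot act transitively on it. So $h$ centralizes $DG^\circ$. Its $G^\circ$-class is then $S_hh$, where
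$$S_h=\{zhz^{-1}h^{-1}\mid z\in Z\}$$
and $Z$ is the maximal central torus of $G^\circ$. The one-dimensional torus $S_h$ is normalized by the $y_j$, so it is central in $M$ by $(*)$. All $G^\circ$-conjugates of $h$ therefore have the same fixed set in $R$, and this set has codimension $rc=2$.
\end{proof}

\subsection{Free groups of rank two}
Let $r=2$, let $\rho$ be polystable, and put $M=M_\rho$ and $H=\Stab_\rho(k)$. We do not assume $(*)$. The plan is to compute the quotient explicitly on the rank one pieces, and to apply purity to what is left.

If $\F_2$ acts on a group scheme $L$, let $\ZZ(L)\cong L^2$ be the scheme of cocycles. For connected reductive $L$ put $X(L)=\ZZ(L)\aq L$, where $(g\cdot u)(w)=g\,u(w)\,w(g)^{-1}$. We write $o$ for the trivial cocycle and for all its images.

Let $\F_2$ act on $G^\circ$ through $\rho$. Then $u\mapsto u\rho$ identifies $X(G^\circ)$ with $R\aq G^\circ$. The stabilizer of $o$ in $G_R/G^\circ$ is the image of $H$. Hence $X(G^\circ)/H\to\X_2(G)$ is \'etale at $o$.

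Call $h\in H$ a \emph{central reflection} if it centralizes $DG^\circ$ and the torus $S_h$ is one-dimensional and not central in $M$. Over $\C$ this agrees with the definition in the introduction. Such an $h$ acts on the cocharacter lattice of $Z$ as a reflection. The primitive cocharacters of the tori $S_h$ form a root system $\Phi$, say of rank $\ell$. Its Weyl group $W$ is the group of automorphisms of $G^\circ$ generated by the central reflections.

Let $S$ be the torus with cocharacter lattice $\mathbb Z\Phi$, let $Z'$ be the largest subtorus of $Z$ fixed by $W$, and let $G_{sc}$ be the simply connected cover of $DG^\circ$. We have a central isogeny
$$\widetilde G=S\times Z'\times G_{sc}\longrightarrow G^\circ,$$
equivariant for $\F_2\times H$. Let $F$ be its kernel and put $D=\ZZ(F)$. Then $X(G^\circ)=X(\widetilde G)/D$. The preimage in $\ZZ(\widetilde G)$ of the orbit of $\rho$ is a finite union of orbits of equal dimension, so these orbits are closed.

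The group $W$ acts trivially on $F$. Indeed, if $h$ is a central reflection and $f$ is a point of $F$, then $h(f)f^{-1}$ lies in $F$ and in a subtorus of $S$ that maps isomorphically onto $S_h$.

Decompose $S$ according to the irreducible components of $\Phi$. On each factor $\F_2$ acts by a non-trivial sign. Choose a basis of $\F_2$ with signs $(-1,1)$; evaluation on its second element identifies $X$ of that factor with the factor itself. Thus $X(S)\cong S$, equivariantly for $W$. The orbit sums of the fundamental weights give $S/W\cong\Af^\ell$ over any field \cite[VI, \S3.4]{Bou}. Since $D$ acts on $S$ by $W$-invariant translations, it acts diagonally on $\Af^\ell$.

Write $G_{sc}=\SL_2^e\times G'$, where the first part consists of the factors $\SL_2$ preserved by $\F_2$. The action on these is inner, so Example \ref{fricke} gives
$$\widehat X:=X(\widetilde G)/W=\Af^\ell\times X(Z')\times(\Af^3)^e\times X(G').$$
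The group $D$ acts on $\widehat X$ through its image
$$\overline D\subset\Gm^\ell\times X(Z')\times H^1(\F_2;Z(G_{sc})).$$
Here $X(Z')$ is a torus, and $H^1$ is the group scheme of cocycles modulo coboundaries. Let $D_0$ be the product of the intersections of $\overline D$ with the $\ell$ factors $\Gm$.

\begin{thm}\label{ranktwo}
Let $G$ be any reductive group. Then $[\rho]$ is smooth in $\X_2(G)$ if and only if
\begin{itemize}
\item[(a)] $H$ is generated by $H\cap G^\circ$, $C_G(M)(k)$ and the central reflections;
\item[(b)] the stabilizer of $o\in\widehat X$ in $\overline D$ lies in $D_0$; and
\item[(c)] the subgroup scheme of $G'$ fixed by $\F_2$ is central.
\end{itemize}
\end{thm}

If $G$ is connected, then (a) is automatic, $\ell=0$, $\overline D=F^2$ and $\widehat X\cong\X_2(\widetilde G)$. So Theorem \ref{connected} is a special case.

Note that $\ZZ(G'_{ad})$ is a component of the representation variety of the reductive group $\Aut(G'_{ad})$, and that this component satisfies $(*)$. Below, a \emph{good} point of $\ZZ(G'_{ad})$ is one that is good for $\Aut(G'_{ad})$; its stabilizer in that group is trivial. By Theorem \ref{main} and normality, the classes that are not good have codimension at least $2$ in $X(G'_{ad})$.

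\begin{lem}\label{center}
$H^1(\F_2;Z(G_{sc}))$ acts on $X(G_{sc})$ freely outside codimension $2$.
\end{lem}

\begin{proof}
For the factors $\SL_2$ see Example \ref{fricke}. Let $B\subset\ZZ(Z(G'))$ be the coboundaries, and let $E=H^1(\F_2;Z(G'))$. Then $\ZZ(G')/B\to\ZZ(G'_{ad})$ is a $G'_{ad}$-equivariant $E$-torsor. Over the good points, $E\times G'_{ad}$ acts freely and the quotient by $G'_{ad}$ is a principal bundle. So $E$ acts freely on the part of $X(G')$ over the good classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranktwo}]
Dividing $\widehat X$ by $D_0$ replaces the coordinates of $\Af^\ell$ by powers of them. If a point has stabilizer $\Sigma\subset\overline D$, its image in $\widehat X/D_0$ thus has stabilizer $\Sigma D_0$.

Assume (a)--(c). By (c) and (G2), $X(G')$ is smooth at $o$, and so is $\widehat X/D_0$. By (b), $\overline D/D_0$ acts freely near $o$. Hence $\widehat X/D=X(G^\circ)/W$ is smooth at $o$. By (a) this variety is $X(G^\circ)/H$.

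Now assume that $[\rho]$ is smooth.

\emph{Proof of} (a). Let $H_0$ be the normal subgroup generated as in (a). Suppose that the fixed set of $h\in H$ in $X(G^\circ)/W$ has codimension at most $1$ at $o$. We claim that $h\in H_0$.

We use the following remark. If $g\in\widetilde G$ and the cocycle $d(w)=g\,w(g)^{-1}$ is central, then conjugation by $g^{-1}$ acts on $X(\widetilde G)$ as multiplication by $d$.

Lift a component of the fixed set to $X(\widetilde G)$. We find $d\in D(k)$ and $\omega\in W$ such that $d\omega h$ fixes pointwise a subvariety of codimension at most $1$ through $o$. Then $d$ fixes $o$, so $d(w)=g\,w(g)^{-1}$ for some $g\in\widetilde G$, and the image of $g$ lies in $H\cap G^\circ$. After changing $h$ modulo $H_0$, we may therefore assume that its fixed set in $X(\widetilde G)=X(S\times Z')\times X(G_{sc})$ has codimension at most $1$.

Then $h$ preserves each of the $e$ factors $\SL_2$, and it fixes a good class in $X(G'_{ad})$. So it acts on $G_{sc}$ as conjugation by some $g\in G_{sc}$. By the remark and Lemma \ref{center}, the central cocycle $g\,w(g)^{-1}$ is a coboundary in $Z(G_{sc})$. We may thus choose $g$ fixed by $\F_2$. Changing $h$ by the image of $g$, we may assume that $h$ centralizes $DG^\circ$.

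Let $\Lambda$ be the rational cocharacter space of $Z$. That of the torus $X(S\times Z')$ is isomorphic to $\Lambda\oplus\Lambda^{\F_2}$ as an $H$-module, and $h-1$ has rank at most $1$ on it. So $h$ centralizes $G^\circ$ or is a central reflection. This proves the claim.

It follows that $H/H_0$ acts faithfully on the normal variety $X(G^\circ)/W$, and that the quotient map is unramified in codimension $1$ near $o$. The quotient is smooth at $o$, so the map is \'etale there, by Zariski--Nagata purity of the branch locus. Since $H$ fixes $o$, we get $H=H_0$.

\emph{Proof of} (b). By (a), the point $o$ has a smooth affine neighborhood $Y$ in $\widehat X/D$. Outside codimension $2$ in $\widehat X$, at most one coordinate of $\Af^\ell$ vanishes and the action in Lemma \ref{center} is free. At such points the stabilizer in $\overline D$ lies in $D_0$. By Lemma \ref{diag}, the group $\overline D/D_0$ acts freely on the part of $\widehat X/D_0$ over $Y$. This gives (b).

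\emph{Proof of} (c). The groups $\overline D/D_0$ and $G'_{ad}$ have commuting actions on the smooth variety
$$\Af^\ell/D_0\times X(Z')\times(\Af^3)^e\times\ZZ(G')/B .$$
Let $R'$ be its part over $Y$. The first group acts freely on $R'$, so the quotient $R''$ is smooth, and $R''\aq G'_{ad}=Y$.

The map $R''\to\ZZ(G'_{ad})$ is flat and equivariant. By (G1), points over free points are free. Also $(R'')^{inf}$ lies over $\ZZ(G'_{ad})^{inf}$. So Proposition \ref{codim} shows that Theorem \ref{purity} applies to $R''$. Hence $G'_{ad}$ acts freely on $R''$, and so on $R'$. At the point $o$ this gives (c).
\end{proof}

\subsection{Proof of Corollary \ref{global}}
Let $F_0=F\cap\prod G_i$, so that $DG=\prod G_i/F_0$.

(1) If the trivial representation is smooth, then by Theorems \ref{main} and \ref{connected} either $G$ is a torus, or $r=2$ and all $G_i$ are $\SL_2$. In the second case $F^2$ acts on $Z^2$ by translations, so all its stabilizers lie in $F_0^2$. A point whose trace coordinates all vanish has stabilizer $F_0^2$. So $\X_2(G)$ is smooth exactly when $F_0=1$.

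(2) Suppose that $r=2$ and some $G_i$ is $\SL_2$. In each such factor choose a diagonal pair with three non-zero trace coordinates. In every other factor lift a good representation in the adjoint group. By Theorem \ref{connected} the result is a smooth reducible point.

In all other cases $(*)$ holds, and we must decide when every irreducible representation is good. If $DG=\prod\SL_{n_i}$, this holds because an irreducible set of matrices generates the full matrix algebra. If all $G_i$ have type $A$ and $F_0\neq1$, then Example \ref{cyclic}, used in each factor, gives an irreducible representation whose stabilizer in $G_{ad}$ contains a copy of $F_0$.

Finally let $G_i$ have another type. As in \cite{GLR}, we use a Borel--de Siebenthal subgroup. Fix a maximal torus $T\subset G_i$. Some simple root $\alpha$ has coefficient $q\geq2$ in the highest root. The roots whose $\alpha$-coefficient is divisible by $q$ are the roots of a semisimple subgroup $L\supset T$. This subgroup is fixed pointwise by a copy of $\mu_q$ in the adjoint torus.

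By the count in Lemma \ref{unstable}, a general $\rho_i\in L^r$ is irreducible in $L$. After conjugation, $\rho_i(x_1)$ is an element of $T$ that is regular in $G_i$. A proper parabolic subgroup of $G_i$ containing it contains $T$. It is then defined by a non-trivial cocharacter of $T$, and so meets $L$ in a proper parabolic subgroup. Hence $\rho_i$ is irreducible in $G_i$, and it is not good. Complete it by irreducible representations in the other factors. \qed

\section{Local Structure and the Manifold Points}\label{top}

We keep the notation $A$, $V$ of the introduction. The formula for $V$ as an $A$-module follows from $Z^1\cong\g^r$ and $B^1\cong\g/\g^\rho$. By the slice theorems \cite{Br,Lu}, the character variety near $[\rho]$ is homeomorphic to $V/A$ near $0$ in the compact case. It is analytically isomorphic to $V\aq A$ near $0$ in the complex case.

By scaling, such a linear quotient is contractible, and it is a manifold everywhere if it is one near $0$. The quotients of its slice representations are then manifolds too.

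Let $\zz$ be the center of $\g$ and let $\dd=[\g,\g]$. For a $\rho$-invariant ideal $\bb$ put $V_\bb=\bb^{r-1}\oplus\bb^\rho$. For $\bb\subset\dd$, let $C_\bb$ be the centralizer of $\rho$ in $\Aut(\bb)$, and let $A_\bb=C_\bb^\circ$; its Lie algebra is $\bb^\rho$. With $\bb$ running over the blocks,
$$V=V_\zz\oplus\bigoplus V_\bb,\qquad A^\circ=\prod A_\bb .$$
The group $A$ permutes the blocks. It acts on $\zz$ through a finite group that preserves a lattice.

\begin{lem}\label{duality}
Let $Y$ be a contractible $n$-manifold, and let $B\subset Y$ be closed of dimension at most $n-c$. Then $\widetilde H_j(Y-B;\mathbb Z)=0$ for $j\leq c-2$.
\end{lem}

\begin{proof}
Removing the boundary changes neither homotopy type. Then $H_{j+1}(Y,Y-B)\cong H_c^{n-j-1}(B)=0$ by duality.
\end{proof}

A \emph{rotation} is an orthogonal map whose fixed space has codimension $2$. A \emph{Poincar\'e group} is the binary icosahedral group, acting on $\R^4$ by quaternion multiplication and trivially on the orthogonal complement. We use the following parts of Lange's theorem \cite[Theorem A]{La}, which builds on work of Mikha\^ilova.

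\begin{thm}[Lange]\label{lange}
Let $\Gamma\subset\mathsf O_n$ be finite. If $\Gamma$ is generated by reflections and rotations, then $\R^n/\Gamma$ is a manifold, with non-empty boundary exactly when $\Gamma$ contains a reflection. Conversely, if $\R^n/\Gamma$ is a manifold, then $\Gamma$ is the product of such a group and of Poincar\'e groups, acting in pairwise orthogonal subspaces.
\end{thm}

\subsection{Compact groups}
Each $A_\bb$ has a free orbit on $V_\bb$. Indeed, a regular element of $\bb^\rho$ has a torus as its stabilizer, and this torus acts faithfully on $\bb$.

\begin{lem}\label{small}
Let $\bb$ be a small block.
\begin{enumerate}
\item The order of $C_\bb/A_\bb$ has the form $2^i3^j$.
\item If $\bb$ is not exceptional, then $V_\bb/A_\bb$ is a manifold without boundary.
\item If $\bb$ is exceptional and $A_\bb\subset C\subset C_\bb$, then $V_\bb/C$ is homeomorphic to $\R^3$ if $\bb^\rho=0$, and to a half-space otherwise.
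\end{enumerate}
\end{lem}

\begin{proof}
The inner automorphisms have index at most $2$ in $C_\bb$. If $\bb=\su_n$, lift the action of $\rho$ to $\tilde\rho:\F_r\to\SU_n$. Centralizers in $\mathsf U_n$ are connected, so the stabilizer of $\tilde\rho$ in $\PU_n$ is $A_\bb$. It is the kernel of the homomorphism
$$C_\bb\cap\PU_n\to\mu_n^r,\qquad c\mapsto\big(c(\tilde\rho(x_j))\tilde\rho(x_j)^{-1}\big)_j .$$
This gives (1). Moreover $V_\bb/A_\bb$ is the local model of $\X_r(\SU_n)$ at $[\tilde\rho]$. Since $\X_3(\SU_2)\cong S^6$ and $\X_2(\SU_3)\cong S^8$ by \cite{FL09}, we get (2).

If $\bb=\su_2\oplus\su_2$, the subgroup of $\F_2$ preserving the summands is free of rank $3$. Let $\rho'$ be its action on the first summand. Restriction identifies the inner part of $C_\bb$ with the centralizer of $\rho'$ in $\PU_2$, and $V_\bb\cong\su_2^2\oplus\su_2^{\rho'}$ as a module for this group. So this case reduces to $(3,\su_2)$.

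For (3), the group $C$ is a finite rotation group, $\SO_2$, $\mathsf O_2$ or $\SO_3$. In the first case $\R^3/C\cong\R^3$. Next, $V_\bb/\SO_2=\R^2\times[0,\infty)$, and $\mathsf O_2/\SO_2$ acts by $-1$ on $\R^2$. Finally $(\R^3)^2/\SO_3$ is the cone of positive semi-definite $2\times2$ matrices.
\end{proof}

Let $N\subset A$ be the subgroup generated as in Theorem \ref{compact}(2). It is normal and contains $A^\circ$. Put $V_0=V_\zz\oplus\dd^{r-1}$. Since $V\cong V_0\oplus\Lie(A)$, the slice representation at a point $v\in V$ with stabilizer $H$ is
\begin{equation}\label{slice}
V_v\cong V_0\oplus\hh,\qquad\hh=\Lie(H)\subset\dd^\rho .
\end{equation}

\begin{lem}\label{large}
If $V/A$ is a manifold, then every block $\bb$ with $\bb^\rho\neq0$ is small.
\end{lem}

\begin{proof}
Choose a stabilizer $H=A_v$ that is minimal subject to $\hh\cap\bb\neq0$. Let $\xi\in\hh\cap\bb$ be non-zero. By minimality, every vector of $V_v$ killed by $\xi$ is fixed by $H$. In particular $H$ fixes $\xi$ and acts trivially on the other blocks. So $\hh\subset\bb$, and $H^\circ$ is a central torus of $H$.

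Let $U$ be the orthogonal complement of $V_v^H$. No non-zero element of $\hh$ has a kernel on $U$, so $H^\circ$ is a circle. We have $\dim U=2n=(r-1)\dim[\xi,\bb]$.

The set $V_v^H$ has codimension $2n-1$ in $V_v/H$, and its complement is homotopy equivalent to $S^{2n-1}/H$. The Euler class generates the rational cohomology of the weighted projective space $S^{2n-1}/H^\circ$. It is $H$-invariant, because $H^\circ$ is central. So $H_2(S^{2n-1}/H;\Q)\neq0$ if $n\geq2$, and Lemma \ref{duality} forces $n\leq2$.

The representation $\rho$ fixes $\xi$ and permutes the $m$ simple ideals of $\bb$ transitively. Hence $n=(r-1)m\delta$, where $\delta$ is the complex dimension of the adjoint orbit of one component of $\xi$. The only flag manifolds of simple groups with $1\leq\delta\leq2$ are $\C\mathsf P^1$ for $\su_2$ and $\C\mathsf P^2$ for $\su_3$. In the last case $\xi$ has a repeated eigenvalue. It is not conjugate to $-\xi$, so no outer automorphism fixes it. Thus $\bb$ is small.
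\end{proof}

\begin{lem}\label{two}
If the fixed space of $a\in A$ in $V_0$ has codimension at most $2$, then $a\in N$.
\end{lem}

\begin{proof}
If $a$ is trivial on $\dd$, this holds by definition. Otherwise $\Aut(\dd)^\circ$ modulo the centralizer of $a$ is a Riemannian homogeneous space of dimension $d\in\{1,2\}$. Its isometry group has dimension at most $d(d+1)/2$. So $d=2$, and $a$ is trivial on all simple ideals except one $\su_2$. It follows that $r=2$ and that $a$ is trivial on $\zz$. The remaining ideal is $\rho$-invariant, since $a$ commutes with $\rho$. It is therefore an exceptional block.
\end{proof}

The next step adapts an argument used for finite groups in \cite{La}.

\begin{lem}\label{perfect}
If $V/A$ is a manifold, then $A/N$ is perfect.
\end{lem}

\begin{proof}
We first show that $H=A_v$ lies in $N$ whenever the orbit type stratum through $v$ has codimension at most $2$ in $V/A$. We have $\dim V/A=\dim V_0$. By \eqref{slice}, the codimension of the stratum is
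$$\codim_{V_0}V_0^H-s,\qquad\text{where }s=\dim\fs,\quad\fs=\hh^H .$$
If $s=0$, Lemma \ref{two} applies.

Let $s>0$. Choose a Cartan subalgebra of $\dd$ containing $\fs$, and let $q\geq s$ be the number of positive roots that do not vanish on $\fs$. Then $2q-s\leq2$, so $q=s$ and these roots restrict to a basis of $\fs^*$. In a simple ideal of rank at least $2$, every positive root occurs in a relation $\alpha+\beta=\gamma$ among positive roots. So our $s$ roots belong to ideals $\su_2$, and $\fs$ is a Cartan subalgebra of the sum of these ideals.

As $H$ fixes $\fs$, it acts on this sum through the torus $\exp(\mathrm{ad}\,\fs)\subset H^\circ$. Thus $H=\exp(\mathrm{ad}\,\fs)\times H'$, where $H'$ is trivial on the sum. The fixed space of $H'$ in $V_0$ has codimension at most $2+s-2s$. By Lemma \ref{two}, $H\subset N$.

Let $B\subset V/A$ be the union of the strata of codimension at least $3$. By the above, $A/N$ acts freely on the preimage of $V/A-B$ in $V/N$. This preimage is connected. Indeed, the principal stratum of $V/N$ is a dense connected manifold \cite[IV.3.1]{Br}, from which only a set of codimension at least $3$ is removed. So $A/N$ is a quotient of $\pi_1(V/A-B)$, which is perfect by Lemma \ref{duality}.
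\end{proof}

\begin{lem}\label{finite}
If $V/A$ is a manifold, then every finite stabilizer $A_v$ lies in $N$.
\end{lem}

\begin{proof}
By \eqref{slice}, $V_0/A_v$ is a manifold. By Theorem \ref{lange} and Lemma \ref{two}, it suffices to show that no subgroup $\Pi\subset A$ acts on $V_0$ as a Poincar\'e group. Such a group would act as a Poincar\'e group on the faithful submodule $\g$.

The group $\Pi$ is perfect. A non-trivial orbit on the set of simple ideals would have at least five elements, and $\g^\Pi$ would have codimension at least $12$. So $\Pi$ preserves each simple ideal. It acts on each by inner automorphisms, because the outer automorphism groups are solvable. A non-trivial element of $\Pi$ therefore fixes a Cartan subalgebra of $\dd$ pointwise. All non-trivial elements have the same fixed space. So $\Pi$ acts on $\dd$ through a torus, hence trivially.

Thus $\R^4\subset\zz$. But an element of order $5$ has irrational trace on $\R^4$, whereas $\Pi$ preserves a lattice in $\zz$.
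\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Assume (1) and (2). Then $A=W\times\prod N_\bb$, where $W$ is generated by reflections and rotations of $V_\zz$, and $A_\bb\subset N_\bb\subset C_\bb$. We have $N_\bb=A_\bb$ unless $\bb$ is exceptional, and $N_\bb=1$ unless $\bb$ is small. By Theorem \ref{lange} and Lemma \ref{small}, the space $V/A=V_\zz/W\times\prod V_\bb/N_\bb$ is a manifold, with boundary as stated.

Conversely, let $V/A$ be a manifold. Lemma \ref{large} gives (1). Let $a\in A$ have order prime to $6$ in $A/A^\circ$. We show that $a\in N$.

From each $a$-orbit of small blocks choose one block $\bb$, and let $m$ be the length of the orbit. By Lemma \ref{small}(1), $a^m|_\bb\in A_\bb$. Multiplying $a$ on the right by the inverse of this element, we may assume $a^m|_\bb=1$. Choose $v_\bb\in V_\bb$ with trivial stabilizer in $A_\bb$. Let $v$ be the sum, over the chosen blocks, of the vectors $v_\bb+av_\bb+\dots+a^{m-1}v_\bb$. Then $a$ fixes $v$, and by (1) the stabilizer of $v$ in $A^\circ$ is trivial. Lemma \ref{finite} gives $a\in N$.

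Hence $A/N$ has order $2^i3^j$, and is solvable by Burnside's theorem. By Lemma \ref{perfect} it is trivial, which is (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
Suppose $\X_r(K)$ is a manifold. At the trivial representation, Theorem \ref{compact}(1) gives $DK=\prod\SU_{n_i}/F_0$, with each $(r,n_i)$ among $(2,2),(2,3),(3,2)$.

Let $\rho$ be the image of the representation $\sigma$ of Example \ref{cyclic}, taken in each factor. Then $A$ is finite, and $a\mapsto a(\sigma(x_1))\sigma(x_1)^{-1}$ is a surjective homomorphism $A\to F_0$. By Theorem \ref{compact}(2), $F_0$ is trivial if $r=3$, and is generated by centers of factors $\SU_2$ if $r=2$. So $DK$ has the stated form.

Conversely, if $DK$ has this form, then for every $\rho$ all blocks are small, and $A$ is a product over the factors of $DK$. A factor $\SU_n$ contributes a connected group, and a factor $\SO_3$ corresponds to an exceptional block. So Theorem \ref{compact} applies.
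\end{proof}

\subsection{Complex groups}
Let $\ee$ be the sum of the exceptional blocks, and let $\nn$ be the sum of the other blocks. Let $W\subset A$ be generated by the central reflections, and put
$$P=A/(W\times A_\ee),\qquad V'=V_\zz/W\times V_\ee\aq A_\ee\times V_\nn .$$
Then $V\aq A=V'\aq P$, and Theorem \ref{complex}(3) says that $P=1$.

\begin{lem}\label{linear}
The variety $V'$ is isomorphic to a $P$-module that has a real form invariant under a maximal compact subgroup. Its points are free outside codimension $2$.
\end{lem}

\begin{proof}
The quotient $V_\zz/W$ is an affine space by the Chevalley--Shephard--Todd theorem. Over $\C$, a representation is polystable exactly when its image has reductive Zariski closure \cite[Theorem 3.6]{Ri}. So $\rho$ induces polystable representations in $\Aut(\nn)$ and in each $\Aut(\bb)$.

For an exceptional block, $C_\bb\subset\PGL_2$ is therefore finite, a torus, the normalizer of a torus, or $\PGL_2$. In each case $V_\bb\aq A_\bb\cong\C^3$, and $C_\bb/A_\bb$ acts freely outside finitely many lines. For the normalizer of a torus it acts by $\mathrm{diag}(-1,-1,1)$. So $\C[V']$ is a graded polynomial ring.

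A maximal compact subgroup of $\Stab_\rho$ preserves compact real forms of $\g$ and $\g^\rho$. It thus preserves a real form of $V$, and a real form of $\C[V']$. An invariant graded space of real generators gives the first assertion.

Apply Proposition \ref{codim} to $\Aut(\nn)$. By Luna's slice theorem, the points of $V_\nn$ are free for $C_\nn$ outside codimension $2$. Since $P^\circ\cong A_\nn$, the orbits in $V'$ are closed outside codimension $2$. Moreover, let $a\in A$ fix a point of $V'$ outside a suitable set of codimension $2$. Then $a$ is trivial on $\nn$, preserves each exceptional block, and acts on $\ee$ as an element of $A_\ee$. Modulo $A_\ee$, it lies in the finite group of elements trivial on $\dd$. An element of that group outside $W$ has a fixed space of codimension at least $2$ in $V_\zz$. After removing the images of these spaces too, we get $a\in W\times A_\ee$.
\end{proof}

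\begin{proof}[Proof of Theorem \ref{complex}]
Lemma \ref{linear} shows that (3) implies (1), and clearly (1) implies (2). Assume (2), so that $V'\aq P$ is a manifold.

Suppose $P$ is infinite. Let $\xi\in\nn^\rho\subset V_\nn$ be the derivative of a non-trivial cocharacter $\lambda$ of $A_\nn$. The point $(0,0,\xi)\in V'$ has a closed orbit. Its stabilizer $H$ is reductive and contains the image of $\lambda$ in its center. So $H$ has a character $\chi$ that is non-zero on $\pi_1(H)$.

Let $U$ be the slice representation, and let $B\subset Y=U\aq H$ be the image of $U-U^{fr}$. The set $U-U^{fr}$ has complex codimension at least $2$. So has $B$, since $Y$ is normal and the preimage of a divisor would contain a divisor. Thus $U^{fr}$ is simply connected, and the principal bundle $U^{fr}\to Y-B$ gives a surjection $\pi_2(Y-B)\to\pi_1(H)$. The line bundle associated with $\chi$ then has non-zero degree on some $2$-sphere. Hence $H_2(Y-B;\mathbb Z)\neq0$, contrary to Lemma \ref{duality}.

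So $P$ is finite. It acts freely outside real codimension $4$, so it contains no real reflections or rotations. By Lemma \ref{linear}, the real module underlying $V'$ is a sum of two isomorphic modules. So no subgroup of $P$ acts as a Poincar\'e group. By Theorem \ref{lange}, $P=1$.
\end{proof}

\end{document}
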